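\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\ka}{\kappa}\newcommand{\la}{\lambda}\newcommand{\si}{\sigma}
\newcommand{\pt}{\partial}\newcommand{\R}{\mathbb R}
\newcommand{\pf}{\noindent{\bf Proof: }}

\begin{document}

\begin{center}
{\large\bf INTEGRABLE SYSTEMS ON A COMPLETE SURFACE\\[2mm]
WITH A FIRST INTEGRAL OF ANY DEGREE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Results and explanations}

In his reply \cite{Va0} to a comment by Yehia, Valent separates two problems for an integrable system: finding its local closed form, and deciding on which manifold it lives. His articles \cite{Va1}, \cite{Va2} treat both for cubic and quartic integrals, and the second one ends by asking for explicit examples of degree larger than four. We give such examples in every degree. They are real-analytic, have a nonconstant potential and live on a complete surface. We also determine all their polynomial integrals, which shows that the degree cannot be lowered.

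A {\em natural system} has a hamiltonian $H=g^{ij}P_iP_j+{\cal V}$, where $g$ is a riemannian metric and ${\cal V}$ a function of the position. A {\em polynomial integral} is a first integral which is polynomial in the momenta, with smooth coefficients. It is {\em trivial} if it is a polynomial in $H$. The {\em least degree} of the system is the smallest degree of a nontrivial polynomial integral.

\subsection{The earlier articles}

Local forms with a cubic or quartic integral are due to Yehia \cite{Ye1}, \cite{Ye2} and to Hadeler and Selivanova \cite{hs}. Global results are in \cite{hs}, \cite{dm}, \cite{Va1}, \cite{Va2}, where the manifolds include ${\mathbb S}^2$, ${\mathbb H}^2$ and $\R^2$. Sextic integrals occur for the $G_2$ Toda lattice \cite{Bo} and for other special systems \cite{Hi}, \cite{PT}.

Integrals of arbitrary degree have been obtained in two situations.
\begin{enumerate}
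\item {\em Geodesic flows}, where there is no potential. Ten \cite{Te} proved local existence. Kiyohara \cite{Ki} built smooth metrics on ${\mathbb S}^2$, and Matveev \cite{Ma} proved that they have no nontrivial integral of lower degree.
\item {\em Superintegrable systems}, such as Valent's surfaces of revolution \cite{Va3} and the separable families reviewed in \cite{MPW}. They have a linear or quadratic integral as well, so their least degree is at most two.
\end{enumerate}
We know of no published natural system on a riemannian surface, even a local one, with a nonconstant potential and least degree larger than six.

Our integral is a product of powers of Darboux polynomials, that is, of polynomials which divide their own time derivative. Such products were used by Maciejewski and Przybylska \cite{MP}, and for geodesic flows by Aoki, Houri and Tomoda \cite{AHT} and by Agapov and Shubin \cite{AS}. What is new here is a family in which this mechanism is compatible with a potential, a complete metric and arbitrary exponents, together with the proof that no other polynomial integral exists.

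\subsection{The new systems}

Let $\ka,\ \la,\ A,\ B$ be positive constants. For $(x,y)\in\R^2$ put $T=\tanh x$ and
\begin{equation}\label{wc}
w=\frac{2A}{(1+T)^{2\ka+1}}+\frac{2B}{(1-T)^{2\ka+1}},\qquad
c=\frac{A}{(1+T)^{2\ka}}-\frac{B}{(1-T)^{2\ka}}.
\end{equation}
Define
\begin{equation}\label{HQ}
\left\{\begin{array}{l}\displaystyle
H=P_x^2+\frac{\ka^2y^2+w}{\cosh^2x}\,P_y^2+\la\tanh x,\\[4mm]\displaystyle
Q=\ka\,y\,P_xP_y+\big(\ka^2y^2\tanh x+c\big)P_y^2-\frac{\la}{2}.
\end{array}\right.
\end{equation}

\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] $H$ is a real-analytic natural system on $\R^2$. Its metric is complete and has bounded curvature. Its potential is bounded and has no critical point.
\item[(ii)] If $\ka=\beta/\alpha$ with coprime positive integers $\alpha,\beta$, then
\[F=P_y^{\alpha}\,Q^{\beta}\]
is a first integral of degree $n=\alpha+2\beta$. Every polynomial integral is a polynomial in $H$ and $F$ with constant coefficients, and the least degree is exactly $n$.
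\item[(iii)] If $\ka$ is irrational, every polynomial integral is trivial.
\end{enumerate}
In particular every least degree $n\geq 3$ occurs, with $\ka=1/(n-2)$ and $F=P_y^{\,n-2}Q$.
\end{thm}

For instance $\ka=1/3$ gives the quintic integral
\[F=P_y^3\left[\frac y3\,P_xP_y+\left(\frac{y^2T}{9}+\frac A{(1+T)^{2/3}}-\frac B{(1-T)^{2/3}}\right)P_y^2-\frac\la2\right].\]
For $n=3,4$ we do not claim that the local form is new.

We prove conservation of $F$ first, then (i), and finally the statements on the other integrals.

\subsection{The local form}

We abbreviate
\[p=P_x,\qquad Z=P_y,\qquad M=\ka\,yZ,\qquad S=1-T^2,\]
so that
\[H=p^2+S\,(M^2+wZ^2)+\la T,\qquad Q=Mp+TM^2+cZ^2-\frac\la2 .\]
The following identities are read off from (\ref{wc}):
\begin{equation}\label{id1}
\frac{dc}{dT}=-\ka\,w,\qquad \frac S2\,\frac{dw}{dT}=(2\ka+1)(Tw-c),
\end{equation}
\begin{equation}\label{id2}
(1-T)w+2c=\frac{4A}{(1+T)^{2\ka+1}},\qquad (1+T)w-2c=\frac{4B}{(1-T)^{2\ka+1}}.
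\end{equation}
A prime will denote the derivation $(2S)^{-1}\,d/dt$ along the flow of $H$.

\begin{lem}\label{darboux}
We have $Z'=-\ka MZ$ and $Q'=MQ$. Hence $F$ is conserved when $\ka=\beta/\alpha$.
\end{lem}

\pf Hamilton's equations give
\[T'=p,\qquad y'=(\ka^2y^2+w)Z,\qquad Z'=-\ka MZ,\qquad M'=\ka\,wZ^2,\]
and, by the second identity in (\ref{id1}),
\[p'=T(M^2+wZ^2)-\frac S2\frac{dw}{dT}Z^2-\frac\la2
=TM^2-\frac\la2+\big[(2\ka+1)c-2\ka Tw\big]Z^2.\]
Using the first identity in (\ref{id1}) we get
\begin{align*}
Q'&=\ka wZ^2(p+2TM)+Mp'+pM^2-\ka w\,pZ^2-2\ka cMZ^2\\
&=M\Big(Mp+TM^2+cZ^2-\frac\la2\Big)=MQ.
\end{align*}
Therefore $F'=(\beta-\alpha\ka)MF=0$. $\quad\Box$

\medskip
The hypersurface $Z=0$ is invariant. On it $y$ is constant and $x$ moves in the potential $\la\tanh x$. We now integrate the system near this hypersurface, for any real $\ka>0$. Put
\[N=-\frac{2Q}{\la},\qquad W=Z\,N^{\ka}.\]
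On $Z=0$ we have $N=1$, so $W$ is analytic near $Z=0$. It is conserved by Lemma \ref{darboux}, and in the rational case $F=(-\la/2)^\beta\,W^\alpha$. Define also
\[u=(1+T)N,\quad v=(1-T)N,\quad \pi_1=p+(1+T)M,\quad \pi_2=p-(1-T)M.\]

\begin{lem}\label{sep}
Where $N>0$ we have $u'=N\pi_1$, $\ v'=-N\pi_2$ and
\begin{equation}\label{sepeq}
\la u+4AW^2u^{-2\ka}=\la+H-\pi_1^2,\qquad \la v-4BW^2v^{-2\ka}=\la-H+\pi_2^2.
\end{equation}
\end{lem}

\pf The first two relations follow from $T'=p$ and $N'=MN$. Next, $\la u=-2(1+T)Q$ and $\la v=-2(1-T)Q$. Expanding gives
\begin{align*}
H+\la-\la u&=\pi_1^2+(1+T)\big[(1-T)w+2c\big]Z^2,\\
H-\la+\la v&=\pi_2^2+(1-T)\big[(1+T)w-2c\big]Z^2.
\end{align*}
By (\ref{id2}) the last terms are $4AZ^2(1+T)^{-2\ka}=4AW^2u^{-2\ka}$ and $4BZ^2(1-T)^{-2\ka}=4BW^2v^{-2\ka}$. $\quad\Box$

\medskip
For $s>0$ and small $\eta$, let $U(s,\eta)$ and $V(s,\eta)$ be the analytic solutions of
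\[\la U+4A\eta\,U^{-2\ka}=s,\qquad \la V-4B\eta\,V^{-2\ka}=s\]
which reduce to $s/\la$ at $\eta=0$. Apply Lagrange's inversion formula to $\la V=s+\eta\,\varphi(\la V)$, where $\varphi(s)=4B\la^{2\ka}s^{-2\ka}$. It gives $\la V_s=\sum_{j\ge0}\eta^j\,\pt_s^j(\varphi^j)/j!$, and $U$ is obtained by changing $B$ into $-A$. Thus
\begin{equation}\label{lag}
U_s=\frac1\la+\sum_{j\geq1}a_j\,\eta^j s^{-j(2\ka+1)},\qquad
V_s=\frac1\la+\sum_{j\geq1}b_j\,\eta^j s^{-j(2\ka+1)},
\end{equation}
with constants $a_j$ and $b_j$, where
\[b_j=\frac{(-4B\la^{2\ka})^j}{\la\,j!}\prod_{i=0}^{j-1}(2\ka j+i)\neq0 .\]

\begin{lem}\label{theta}
The function
\[\Theta=\int_0^{\pi_2}V_s(\la-H+\si^2,W^2)\,d\si-\int_0^{\pi_1}U_s(\la+H-\si^2,W^2)\,d\si\]
is an analytic first integral on a neighbourhood of the set $\{Z=0,\ H<\la\}$.
\end{lem}

\pf On this set $\pi_1=\pi_2=p$. The first arguments of $V_s$ and $U_s$ are then at least $\la-H>0$ and $\la(1+T)>0$ respectively, so $\Theta$ is analytic nearby. By (\ref{sepeq}),
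\[u=U(\la+H-\pi_1^2,W^2),\qquad v=V(\la-H+\pi_2^2,W^2).\]
Differentiating and using Lemma \ref{sep} gives
\[U_s\,\pi_1'=-\frac N2=V_s\,\pi_2'\]
where $\pi_1\pi_2\neq0$, and hence everywhere by continuity. So $\Theta'=V_s\pi_2'-U_s\pi_1'=0$. $\quad\Box$

\subsection{The global structure}

\noindent{\bf Proof of (i):} The metric is
\[g=dx^2+\frac{dy^2}{\gamma},\qquad \gamma=S\,(\ka^2y^2+w).\]
Since $|T|<1$, the function $\gamma$ is positive and analytic on $\R^2$. The coefficients of $Q$ are analytic on $\R^2$ too.

Along a curve of finite length, $x$ stays in a compact interval. Over such an interval $\gamma\leq C(1+y^2)$, so $\operatorname{arcsinh}y$ is bounded along the curve as well. The curve therefore stays in a compact set, and $g$ is complete.

The Gauss curvature is
\[\frac{\gamma_{xx}}{2\gamma}-\frac34\,\frac{\gamma_x^2}{\gamma^2}.\]
The function $\gamma$ is a sum of three terms $C(y)(1+T)^r(1-T)^s$ with $C\geq0$. The logarithmic $x$-derivative of $(1+T)^r(1-T)^s$ is $r(1-T)-s(1+T)$, which is bounded together with its derivative. So $\gamma_x/\gamma$ and $\gamma_{xx}/\gamma$ are bounded, and so is the curvature. The statements on the potential $\la\tanh x$ are clear. $\quad\Box$

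\medskip
As the metric is complete and the potential is bounded, the flow of $H$ is complete.

\subsection{The least degree}

Let $G$ be any polynomial integral. We follow the trajectories near $Z=0$ which leave a line $x=x_0$ and come back to it. If $G$ carried more information than $H$ and $W$, the Taylor coefficients of the return map would be rational in the initial momentum, and the integral $\Theta$ will rule this out. Looking for an obstruction in the variations along particular solutions is in the spirit of Ziglin \cite{Zi}, but the argument below is elementary.

By (\ref{id1}) the function $c$ decreases from $+\infty$ to $-\infty$. Let $x_0$ be its zero, and let $T_0$, $S_0$, $w_0$ be the values of $T$, $S$, $w$ there. Put
\[q_*=\sqrt{\la(1-T_0)},\qquad h=q^2+\la T_0\quad\mbox{for}\quad 0<q<q_*,\]
so that $h<\la$. Near $Z=0$ the set $\{x=x_0,\ H=h\}$ has two branches
\[\Sigma^\pm:\qquad p=\pm\sqrt{q^2-S_0(\ka^2y^2+w_0)Z^2}.\]
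Since $W=Z+O(Z^2)$, the pair $(y,W)$ is a system of coordinates on each branch. The Taylor coefficients of $p$ and $Z$ with respect to $W$ are polynomials in $y$, $q$ and $1/q$. The restriction $G^\pm$ of $G$ to $\Sigma^\pm$ therefore has a Taylor series
\[G^\pm(y,W)\sim\sum_{k\geq0}G_k^\pm(y,q)\,W^k,\]
where each $G_k^\pm$ is a Laurent polynomial in $q$ with coefficients smooth in $y$.

A trajectory starting on $\Sigma^+$ with $Z=0$ keeps $y$ fixed, turns back at $\tanh x=h/\la$, and reaches $\Sigma^-$ transversally. For small $W$ there is thus a smooth return map from $\Sigma^+$ to $\Sigma^-$, depending on $q$, of the form
\[(y,W)\mapsto(Y(y,W),W),\qquad Y(y,0)=y.\]
Since $G$ is conserved,
\begin{equation}\label{ret}
G^+(y,W)=G^-(Y(y,W),W).
\end{equation}

\begin{lem}\label{key}
For every $k$, the coefficients $G_k^+$ and $G_k^-$ are equal and do not depend on $y$.
\end{lem}

\pf By (\ref{ret}) it is enough to show that no $G_k^-$ depends on $y$. Suppose that one does, and take the smallest such $k$. Choose $y_*$ such that $\pt_yG_k^-(y_*,q)$ is a nonzero Laurent polynomial in $q$, and discard the finitely many values of $q$ where it vanishes.

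\medskip
\noindent{\em First step: the return map has rational coefficients.} Write
\[Y(y_*,W)\sim y_*+\sum_{j\geq1}Y_j(q)\,W^j.\]
The terms $G_l^-$ with $l<k$ do not depend on $y$. So for $j\geq1$ the coefficient of $W^{k+j}$ in (\ref{ret}) reads
\[G_{k+j}^+(y_*,q)=\pt_yG_k^-(y_*,q)\,Y_j+\Pi_j,\]
where $\Pi_j$ is a polynomial in $Y_1,\dots,Y_{j-1}$ and in the derivatives $\pt_y^mG_l^-(y_*,q)$. By induction every $Y_j$ is a rational function of $q$.

\medskip
\noindent{\em Second step: the same holds for a definite integral.} On $\Sigma^\pm$ both $\pi_1$ and $\pi_2$ are equal to $\pm q+O(W)$. Splitting the integrals of Lemma \ref{theta} at $\si=\pm q$, we find
\[\Theta|_{\Sigma^\pm}=\pm\,\Theta_0(q,W)+R^\pm(y,W),\]
where
\begin{align*}
\Theta_0&=\int_0^q\Big[V_s(\la-h+\si^2,W^2)-U_s(\la+h-\si^2,W^2)\Big]d\si,\\
R^\pm&=\int_{\pm q}^{\pi_2}V_s\big(\la(1-T_0)+\si^2-q^2,W^2\big)\,d\si
-\int_{\pm q}^{\pi_1}U_s\big(\la(1+T_0)-\si^2+q^2,W^2\big)\,d\si.
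\end{align*}
To expand $R^\pm$ in powers of $W$, we need the derivatives of $U$ and $V$ only at the points $(\la(1+T_0),0)$ and $(\la(1-T_0),0)$, and these points do not depend on $q$. The Taylor coefficients of $R^\pm$ are therefore polynomials in $y$, $q$ and $1/q$.

For small $W$ the trajectory from $\Sigma^+$ to $\Sigma^-$ stays in the domain of $\Theta$. Hence
\[2\,\Theta_0(q,W)=R^-(Y(y_*,W),W)-R^+(y_*,W).\]
By the first step, each Taylor coefficient of $\Theta_0$ with respect to $W$ is a rational function of $q$.

\medskip
\noindent{\em Third step: the contradiction.} Put $m=j(2\ka+1)$ with $j\geq 1$, and $\delta=\la-h=q_*^2-q^2$. By (\ref{lag}) the coefficient of $W^{2j}$ in $\Theta_0$ is
\[\theta_j(q)=b_j\int_0^q\frac{d\si}{(\delta+\si^2)^m}-a_j\int_0^q\frac{d\si}{(\la+h-\si^2)^m}.\]
Let $q$ increase to $q_*$. The second integral stays bounded, because $\la+h-\si^2\geq\la(1+T_0)$. In the first one we rescale $\si$ by $\sqrt\delta$. Since $m>1$ and $b_j\neq0$,
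\[\theta_j(q)\sim b_j\,\delta^{1/2-m}\int_0^\infty\frac{d\si}{(1+\si^2)^m},\qquad \delta\sim2q_*(q_*-q).\]
A rational function has an integer order at $q_*$, so $j(2\ka+1)-1/2$ is an integer for every $j\geq1$. For $j=1$ this makes $4\ka$ an integer. For $j=2$ it makes $4\ka-1/2$ an integer. These two conditions are incompatible. $\quad\Box$

\medskip
\noindent{\bf Proof of (ii) and (iii):} We identify $G$ on one cotangent fibre, then over the line $x=x_0$, then everywhere.

\medskip
\noindent{\em The fibre over $(x_0,0)$.} Here $M=c=0$, so $W=Z$ and $H=p^2+S_0w_0Z^2+\la T_0$. Eliminating $p^2$, we write
\[G=E(H,Z)+p\,O(H,Z)\]
with polynomials $E$ and $O$. The equalities $G_k^+=G_k^-$ force $O(h,Z)=0$ for all $h$ in an interval, so $O=0$. On this fibre $G$ is thus a finite sum $\sum_kg_k(H)Z^k$ with polynomials $g_k$. By Lemma \ref{key}, $G_k^\pm(y,q)=g_k(h)$ for all $y$.

\medskip
\noindent{\em The fibres over $(x_0,y)$.} On each of them $(H,W)$ are analytic coordinates near a point $(p,Z)=(q,0)$, and $G$ is analytic. Comparing Taylor series gives
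\begin{equation}\label{GW}
G=\sum_kg_k(H)\,W^k=\sum_kg_k(H)\,Z^kN^{\ka k}
\end{equation}
near that point.

Take $y\neq0$ and fix a small $Z\neq0$. Then
\[N=1-\frac2\la\big(\ka yZ\,p+\ka^2T_0\,y^2Z^2\big)\]
is a nonconstant affine function of $p$, so $G$ and $H$ are polynomials in $N$. Distinct real powers of $N$ are linearly independent on any interval of positive numbers. Hence the terms of (\ref{GW}) with $\ka k\notin{\mathbb Z}$ add up to zero. This holds on an open subset of the fibre where $(H,W)$ are coordinates, and therefore
\[g_k=0\qquad\mbox{whenever}\quad\ka k\notin{\mathbb Z}.\]
If $\ka$ is irrational, only $g_0$ survives. If $\ka=\beta/\alpha$, only multiples of $\alpha$ survive, and $W^\alpha=(-2/\la)^\beta F$.

The right-hand side of (\ref{GW}) is thus a polynomial $G_*$ in $H$ alone in the first case, and in $H$ and $F$ in the second. The difference $G-G_*$ is polynomial in the momenta and vanishes on an open subset of each fibre over the line $x=x_0$. So it vanishes on all these fibres.

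\medskip
\noindent{\em The other fibres.} Take a point with $x\neq x_0$, and a momentum with $Z=0$, $H>\la$ and $p$ directed towards $x_0$. The trajectory crosses the line $x=x_0$ transversally, and so do the trajectories with nearby initial momenta. The integral $G-G_*$ therefore vanishes on an open subset of this fibre, and hence on all of it. So $G=G_*$, which proves (iii) and the description of the integrals in (ii).

\medskip
\noindent{\em The degree.} At a point with $y\neq0$ the leading form of $H$ is not divisible by $Z$, while that of $F$ is divisible by exactly $Z^{\alpha+\beta}$. The leading forms of the monomials $H^iF^j$ of a given degree $2i+nj$ are divisible by different exact powers of $Z$, so they cannot cancel. A polynomial in $H$ and $F$ which involves $F$ is thus nontrivial and has degree at least $n$. The value $n$ is attained by $F$. $\quad\Box$

\medskip
\noindent{\bf Remarks:}
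\begin{enumerate}
\item The statements (ii) and (iii) remain true over any connected open subset of $\R^2$. Indeed, $\{H,G\}=0$ expresses the symmetrized covariant derivative of the homogeneous part $G_{(k)}$ algebraically through $G_{(k+2)}$ and $d{\cal V}$. The Killing operator is of finite type: the derivatives of order $k+1$ of a tensor of rank $k$ are linear in the $k$-jets of the tensor and of its symmetrized derivative (see \cite{KM}). The $k$-jets of the $G_{(k)}$ therefore form a parallel section for an analytic connection defined over $\R^2$. Since $\R^2$ is simply connected, a local parallel section extends globally, and the extension is an integral by analytic continuation.

\item The family has a simple origin. For $Z>0$ the functions $\phi=-\ka^{-1}\ln Z$ and $M$ are canonically conjugate, and
\[H=p^2+\frac{M^2}{\cosh^2x}+\la\tanh x+S\,w\,e^{-2\ka\phi}.\]
This is a natural system on the hyperbolic plane, with the quadratic integral $e^{-\phi}Q$. For $A=B=0$ it is superintegrable, and is related to the Darboux--Koenigs metrics \cite{KKMW}. The passage from $(\phi,M)$ to $(y,P_y)$ is not a point transformation. It keeps $H$ natural but turns $e^{-\phi}$ into $P_y^{1/\ka}$, and this is what raises the degree. Exchanging coordinates and momenta is an old device, see \cite{Hi}.
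\end{enumerate}

\section{Conclusion}

The explicit global examples of \cite{Va1}, \cite{Va2} have degree three or four. The system (\ref{HQ}) has any prescribed least degree $n\geq3$. It is given by elementary functions, is analytic on a complete surface of bounded curvature, and has a bounded nonconstant potential. Its algebra of polynomial integrals is exactly $\R[H,F]$, so the high degree does not come from superintegrability.

Our manifold is the plane, and we obtain nothing on closed surfaces. In particular we do not address Problem 3.5 of \cite{BMMT}, which asks for least degree five with a nonconstant potential on ${\mathbb S}^2$. Theorem \ref{main} does show that there is no local obstruction to it, in degree five or in any higher degree, even for analytic systems.

\end{document}
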